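# The classification of simple Novikov algebras and their bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all simple Novikov algebras over an arbitrary field, with no restriction on the dimension. Apart from fields, they are the invertible modules of derivations of differentially simple commutative algebras, equipped with a connection, and these data are unique. In positive characteristic every simple Novikov algebra comes from the Gelfand–Dorfman construction. In characteristic zero this is false, and the obstruction is a class in a Picard group. We identify the irreducible bimodules with the simple modules over a ring of differential operators. We also classify the finitely generated simple algebras of linear growth, remove the extra hypotheses from Xu's classification theorem, and prove that simple Novikov superalgebras have zero odd part.

## 1. Introduction

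Let $k$ be a field. A *Novikov algebra* is a $k$-algebra $(N,\circ)$ satisfying
$$(x\circ y)\circ z=(x\circ z)\circ y,\qquad (x,y,z)=(y,x,z),$$
where $(x,y,z)=(x\circ y)\circ z-x\circ(y\circ z)$. It is *simple* if $N\circ N\neq0$ and its only ideals are $0$ and $N$. We write $L_xy=x\circ y=R_yx$. These algebras arose from Hamiltonian operators [GD] and Poisson brackets of hydrodynamic type [BN].

Let $A$ be a commutative associative algebra with a derivation $\partial$, and let $\xi\in A$. The product
$$x\circ y=x(\partial y+\xi y)$$
defines a Novikov algebra $A(\partial,\xi)$ [GD, F, X2]. We say that it is of *Gelfand–Dorfman type*.

### Previous results

*Finite dimension.* Zelmanov [Z] proved that, over an algebraically closed field of characteristic zero, a finite-dimensional simple Novikov algebra is one-dimensional. In positive characteristic, after work of Osborn and Xu [X1], Zhelyabin–Zakharov [ZZ] and Pozhidaev–Zhelyabin [PZ] proved that the finite-dimensional simple algebras are of Gelfand–Dorfman type. Liu, Pei and Xia [LPX2] found their normal forms and irreducible bimodules over algebraically closed fields of characteristic $p>2$. In characteristic not $2$, finite-dimensional simple Novikov superalgebras have zero odd part [LPX1].

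*Infinite dimension.* The known results need additional hypotheses. Correcting work of Osborn [O1], Xu [X3] classified the simple algebras over an algebraically closed field of characteristic zero that contain an element $e$ such that $L_e$ is locally finite, $R_e$ is a scalar, and $L_e$ is surjective if $R_e=0$. For a family of these algebras he classified the irreducible bimodules on which the left action of $e$ is locally finite. He left open the case of nonconstant $\xi$. Recently Pozhidaev, Zakharov and Zhelyabin [PZZ] showed that a simple Novikov algebra is of Gelfand–Dorfman type under certain finiteness conditions.

### New results

**Definition.** A *datum* $(A,P,D,\rho)$ consists of

- a nonzero commutative associative unital $k$-algebra $A$;
- an invertible $A$-module $P$, that is, a finitely generated projective module of rank one;
- an $A$-linear map $D:P\to\operatorname{Der}_kA$, written $x\mapsto D_x$;
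- a $k$-linear map $\rho:P\to A$ satisfying
$$\rho(ax)=a\rho(x)+D_x(a).\tag{1}$$

We write $N(A,P,D,\rho)$ for the space $P$ with the product
$$x\circ y=\rho(y)x .$$
The datum is *regular* if the elements $D_x(\rho(y))$ generate the unit ideal of $A$. An ideal of $A$ is *stable* if every $D_x$ preserves it, and $A$ is *$D$-simple* if its only stable ideals are $0$ and $A$. An *isomorphism of data* is an algebra isomorphism $\sigma:A\to A'$ together with a $\sigma$-semilinear bijection $\varphi:P\to P'$ such that $\rho'\varphi=\sigma\rho$.

Every triple $(A,P,D)$ admits a map $\rho$. Indeed, choose a dual basis, so that $y=\sum\phi_i(y)x_i$ for all $y\in P$, and put $\rho(y)=\sum D_{x_i}(\phi_i(y))$. The possible maps $\rho$ form an affine space over $\operatorname{Hom}_A(P,A)$. If $P$ is free on $e$, then $N(A,P,D,\rho)\cong A(D_e,\rho(e))$.

**Theorem A.** *Let $k$ be any field.*

1. *The simple Novikov algebras over $k$ are exactly the extension fields of $k$ and the algebras $N(A,P,D,\rho)$ for regular data with $A$ $D$-simple.*
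2. *For $D$-simple $A$, the datum is regular if and only if some $D_x(\rho(y))$ is nonzero. If $\operatorname{char}k\ne2$, this is equivalent to $D\neq0$.*
3. *The algebras of the second family in part 1 are noncommutative. The isomorphisms between them are exactly the isomorphisms of their data.*
4. *An algebra of the second family is of Gelfand–Dorfman type if and only if $P$ is free. In positive characteristic, every simple Novikov algebra is of Gelfand–Dorfman type. Over every field of characteristic zero, some finitely generated simple Novikov algebra is not.*

Geometrically, $P$ is the module of vector fields tangent to a nonsingular one-dimensional foliation of $\operatorname{Spec}A$ with no nonempty proper invariant closed subscheme. The product is a connection along the leaves.

Theorem A is a classification in terms of differentially simple commutative algebras. This is unavoidable, since every datum in part 1 occurs and is recovered from its Novikov algebra. Theorems C and D give explicit lists under natural extra conditions.

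A *bimodule* over $N$ (a "module" in [X3]) is a space $M$ with left and right actions such that $N\oplus M$, with $M\circ M=0$, is a Novikov algebra. It is *trivial* if both actions vanish. Given a datum, let $U$ be the associative algebra generated by the unital algebra $A$ and symbols $\nabla_x$, linear in $x\in P$, subject to
$$\nabla_{ax}=a\nabla_x,\qquad \nabla_xa-a\nabla_x=D_x(a).$$

**Theorem B.** *Let $N=N(A,P,D,\rho)$ with the datum regular; for example, let $N$ be any noncommutative simple Novikov algebra. Every bimodule $M$ is the direct sum of $N\circ M$ and a trivial bimodule. The formulas*
$$x\circ m=\nabla_xm,\qquad m\circ x=\rho(x)m\tag{2}$$
*identify the category of $U$-modules with the category of bimodules satisfying $N\circ M=M$. In particular, the nontrivial irreducible bimodules are exactly the simple $U$-modules.*

This answers Xu's question for every $\xi$ (Corollary 5.1).

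For a finitely generated algebra $N$, let $N_n$ be the span of the products of at most $n$ generators.

**Theorem C.** *Let $k$ be algebraically closed of characteristic zero, and let $N$ be a finitely generated simple Novikov algebra. Then $\dim N_n=\Theta(n^d)$ for an integer $d\ge0$, and every $d$ occurs. We have $d=0$ only for $N=k$. The algebras with $d=1$ are exactly the algebras of all vector fields on a smooth irreducible affine curve $C$, with product $x\circ y=\nabla_xy$ for a connection $\nabla$ on the tangent bundle. The pair $(C,\nabla)$ is unique up to isomorphism.*

Let $K\supseteq k$ be a field, $\Delta\subseteq k$ an additive subgroup, and $f:\Delta\times\Delta\to K^\times$ a symmetric $2$-cocycle. Let $K[\Delta]_f$ have $K$-basis $u_\alpha$ $(\alpha\in\Delta)$, with $u_\alpha u_\beta=f(\alpha,\beta)u_{\alpha+\beta}$. On $K[\Delta]_f$ and $K[\Delta]_f[t]$, define a $K$-linear derivation by $\partial u_\alpha=\alpha u_\alpha$ and $\partial t=1$.

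**Theorem D.** *Let $k$ be algebraically closed of characteristic zero. A noncommutative simple Novikov algebra contains an element $e\ne0$ with $L_e$ locally finite if and only if it is isomorphic to $A(\partial,b)$, where $b\in k$ and either $A=K[\Delta]_f[t]$, or $A=K[\Delta]_f$ with $\Delta\ne0$. For any such $e$, the operator $R_e$ is automatically a scalar.*

**Theorem E.** *If $\operatorname{char}k\neq2$, every simple Novikov superalgebra over $k$, of any dimension, has zero odd part.*

### Method and credit

We study the commutative algebra generated by the right multiplications, on which the left multiplications act by derivations. This approach is used in [ZZ]. The main new step is Lemma 3.1, which produces a finitely generated ideal without any chain condition. It is in the spirit of Posner's theorem that a differentially simple commutative ring has an identity [P].

Rank-one modules over differentially simple algebras also appear in Razmyslov's work on simple Lie algebras satisfying the standard identity of degree five [R], and in the theory of Jordan superalgebras [Zh]. The idea of transferring relations among right multiplications to a bimodule is due to Osborn; see [O2] and [X3, Lemma 4.1].

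The proofs use only standard commutative algebra and facts about curves, except for two results quoted in the proof of Theorem C.

## 2. The algebra of a datum

Fix a datum and put $N=N(A,P,D,\rho)$. Since $P$ is locally cyclic, every $A$-bilinear map on $P\times P$ is symmetric. In particular,
$$D_x(a)y=D_y(a)x.\tag{3}$$
From (1) and (3) we obtain
$$(ax)\circ y=a(x\circ y),\qquad x\circ(ay)=a(x\circ y)+D_x(a)y,\tag{4}$$
$$\rho(x\circ y)=\rho(x)\rho(y)+D_x(\rho(y)).\tag{5}$$
We have $(x\circ y)\circ z=\rho(y)\rho(z)x$, which is symmetric in $y,z$. By (4),
$$(x,y,z)=-D_x(\rho(z))\,y,\tag{6}$$
which is symmetric in $x,y$ by (3). Thus $N$ is a Novikov algebra.

Let $I$ be the span of all $D_x(a)$, and let $I_0\subseteq I$ be the span of all $D_x(\rho(y))$. Both are ideals, because $D$ is $A$-linear. Regularity means $I_0=A$.

**Lemma 2.1.** *The ideals $I$ and $I_0$ are stable, and $2I^2\subseteq I_0$. The unital subalgebra $A'$ generated by $\rho(P)$ contains $I_0$.*

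*Proof.* Clearly $I$ is stable. Equation (5) gives $I_0\subseteq A'$. The Leibniz rule gives $D_x(A')\subseteq I_0$, so $I_0$ is stable.

Fix $x$ and put $F(y)=D_x(\rho(y))$. By (1),
$$F(ay)-aF(y)=D_x(a)\rho(y)+D_xD_y(a).$$
Replace $y$ by $by$ and subtract $b$ times the original equation. This gives
$$F(aby)-aF(by)-bF(ay)+abF(y)=D_x(a)D_y(b)+D_x(b)D_y(a).$$
Applying the $A$-linear map $z\mapsto D_z(b)$ to (3) shows that the two terms on the right are equal. The left side lies in $I_0$. ∎

We will use the fact that a commutative Novikov algebra is associative:
$$(x\circ y)\circ z=(y\circ x)\circ z=(y\circ z)\circ x=x\circ(y\circ z).$$

**Proposition 2.2.** *Suppose the datum is regular.*

1. *$A$ is the unital subalgebra of $\operatorname{End}_kN$ generated by the right multiplications.*
2. *The map $\mathfrak a\mapsto\mathfrak aP$ is a bijection from the stable ideals of $A$ to the ideals of $N$.*
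3. *$N$ is finitely generated as an ideal and has no nonzero commutative quotient. If $A$ is a finitely generated algebra, so is $N$.*
4. *The isomorphisms between algebras of regular data are exactly the isomorphisms of the data.*

*Proof.* (1) By Lemma 2.1, $A=I_0\subseteq A'$. The algebra $A$ acts faithfully on $P$, and $\rho(y)$ acts as $R_y$.

(2) By part 1, the right ideals of $N$ are the $A$-submodules of $P$. Since $P$ is invertible, $\mathfrak a\mapsto\mathfrak aP$ is an order isomorphism from ideals to submodules. By (4), $\mathfrak aP$ is a left ideal exactly when $D_x(\mathfrak a)P\subseteq\mathfrak aP$ for all $x$. This says that $\mathfrak a$ is stable.

(3) A finite generating set of the $A$-module $P$ generates $N$ as a right ideal. By (6), the associators span $I_0P=N$. So $N$ has no nonzero associative quotient, and hence no nonzero commutative one. If $A$ is finitely generated, it is generated by finitely many elements $\rho(y_j)$. The $y_j$ and the module generators of $P$ then generate $N$.

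(4) An isomorphism of data preserves the product. Conversely, an isomorphism $\varphi$ of Novikov algebras satisfies $\varphi R_y\varphi^{-1}=R_{\varphi(y)}$. By part 1, conjugation by $\varphi$ is the required $\sigma$, and it is the only possible one. ∎

## 3. The structure theorem

**Lemma 3.1.** *Let $V$ be a vector space, $A\subseteq\operatorname{End}_kV$ a commutative unital subalgebra, and $I$ an ideal of $A$. Let $\mathcal T\subseteq\operatorname{End}_kV$ be a set with $[T,A]\subseteq A$ and $[T,I]\subseteq I$ for all $T\in\mathcal T$. Suppose that $V$ is a finitely generated module over the algebra generated by $A$ and $\mathcal T$, and that $IV=V$. Then $JV=V$ for some finitely generated ideal $J\subseteq I$ of $A$.*

*Proof.* Put $\delta_T(a)=[T,a]$. This is a derivation of $A$, and
$$Ta=aT+\delta_T(a).\tag{7}$$
Hence the algebra generated by $A$ and $\mathcal T$ is spanned by the products $aw$, where $a\in A$ and $w$ is a possibly empty word in $\mathcal T$.

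Let $v_1,\dots,v_s$ generate $V$. Since $V=IV$, for each $i$ we can fix an expression
$$v_i=\text{a finite sum of terms }c\,w\,v_j,\qquad c\in I.\tag{8}$$
Let $C\subseteq I$ and $\mathcal T_0\subseteq\mathcal T$ be the finite sets of coefficients and letters that occur. Let $r\geq1$ bound the lengths of the words.

Call $\delta_{T_1}\cdots\delta_{T_l}(c)$, with $c\in C$ and $T_1,\dots,T_l\in\mathcal T_0$, a *derivative of order $l$*. Let $J$ be the ideal generated by the derivatives of orders $0,1,\dots,2r$. It is finitely generated and contained in $I$.

Fix $n\geq1$. Substituting (8) into itself repeatedly, we write $v_i$ as a sum of terms
$$c_1w_1c_2w_2\cdots c_{2n}w_{2n}v_j .$$
Such a term contains at most $2nr$ letters. Use (7) to move all the letters to the right. The result is a sum of terms $d_1\cdots d_{2n}v$, where $v\in V$ and the $d_h$ are derivatives whose orders add up to at most $2nr$. Fewer than $n$ of these orders exceed $2r$. So at least $n$ of the factors lie in $J$, and $v_i\in J^nV$.

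Thus all the $v_i$ lie in $W=\bigcap_{n\ge1}J^nV$, which is an $A$-submodule. For every $T\in\mathcal T$, the Leibniz rule gives $\delta_T(J^{n+1})\subseteq J^n$. By (7), $T(J^{n+1}V)\subseteq J^nV$, and so $TW\subseteq W$. Therefore $W=V$, and in particular $JV=V$. ∎

**Theorem 3.2.** *For a nonzero Novikov algebra $N$ over any field, the following are equivalent.*

(a) *$N$ is finitely generated as an ideal and has no nonzero commutative quotient.*

(b) *$N\cong N(A,P,D,\rho)$ for a regular datum.*

*Proof.* Proposition 2.2 shows that (b) implies (a). Assume (a).

*Step 1: identities valid in every Novikov algebra.* Let $A\subseteq\operatorname{End}_kN$ be the unital algebra generated by all $R_y$. The first Novikov identity says that $A$ is commutative and that $L_{R_yx}=R_yL_x$. Hence
$$L_{ax}=aL_x\qquad(a\in A).\tag{9}$$
The second identity gives
$$[L_x,R_y]z=-(x,z,y)=-(z,x,y)=(R_{x\circ y}-R_xR_y)z.\tag{10}$$
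So $D_x(a):=[L_x,a]$ defines a derivation of $A$. By (9), $D_{ax}=aD_x$. Moreover,
$$D_x(a)z=D_z(a)x\qquad(a\in A,\ x,z\in N).\tag{11}$$
Indeed, (11) holds for $a=R_y$ by (10), and the elements $a$ satisfying it form a unital subalgebra by the Leibniz rule.

Finally, $x\circ(ay)=a(x\circ y)+D_x(a)y=(aR_y+D_y(a))x$. Thus
$$R_{ay}=aR_y+D_y(a).\tag{12}$$

Let $I$ be the span of all $D_x(a)$. It is an ideal of $A$ preserved by all $D_x$. By the Leibniz rule and $aD_x=D_{ax}$, it is already spanned by the elements $D_x(R_y)$.

*Step 2: $IN=N$.* The subspace $IN$ is an $A$-submodule, and $L_x(ay)=aL_xy+D_x(a)y$. So $IN$ is an ideal of $N$. By (10), the quotient $Q=N/IN$ is associative. In $Q$ we therefore have
$$x\circ(y\circ z)=(x\circ y)\circ z=(x\circ z)\circ y=x\circ(z\circ y).$$
So the ideal $Z=\{w\in Q:Q\circ w=0\}$ contains all commutators. By (a), $Q/Z=0$. Then $Q$ has zero product and is itself commutative. By (a) again, $Q=0$.

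*Step 3: $I=A$.* Apply Lemma 3.1 with $V=N$ and $\mathcal T=\{L_x:x\in N\}$. Its finite generation hypothesis says exactly that $N$ is finitely generated as an ideal. We obtain a finitely generated ideal $J\subseteq I$ with $JN=N$. Since $D$ is $A$-linear,
$$I=\operatorname{span}D_{N}(A)=\operatorname{span}D_{JN}(A)=JI\subseteq J\subseteq I .$$
So $I=J$ is finitely generated and $I^2=I$. By Nakayama's lemma, there is $c\in I$ with $(1-c)I=0$. Then $(1-c)N=(1-c)IN=0$. Since $A$ acts faithfully on $N$, we get $c=1$.

*Step 4: $N$ is an invertible $A$-module.* Write $1=\sum_iD_{x_i}(a_i)$. Define $A$-linear maps $\phi_i:N\to A$ by $\phi_i(y)=D_y(a_i)$, and put $f_i=\phi_i(x_i)$. Then $\sum f_i=1$, and (11) gives
$$f_iy=\phi_i(y)x_i .$$
Summing over $i$ gives $y=\sum\phi_i(y)x_i$, so $N$ is finitely generated and projective. After inverting $f_i$, the element $x_i$ generates $N$. It is then a basis, because $\phi_i(x_i)$ is a unit. So $N$ has rank one.

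Put $P=N$ and $\rho(y)=R_y$. By (12) this is a datum, and by Step 3 it is regular. Its product is the given one. ∎

Theorem 3.2 applies beyond simple algebras. If $\operatorname{char}k\ne2$, the identity $2[x,y]\circ z=[x\circ z,y]+[x,y\circ z]$ shows that the span $[N,N]$ of the commutators is an ideal. So the theorem describes every finitely generated Novikov algebra whose commutator Lie algebra is perfect.

## 4. Proof of Theorem A

*Parts 1–3.* A commutative simple Novikov algebra is associative, and hence is a field. A noncommutative simple one satisfies condition (a) of Theorem 3.2, so it comes from a regular datum. By Proposition 2.2, the algebra of a regular datum is noncommutative, is simple exactly when $A$ is $D$-simple, and has the stated isomorphisms. This proves parts 1 and 3.

If $A$ is $D$-simple, each of the stable ideals $I_0$ and $I$ is $0$ or $A$. Part 2 now follows from $2I^2\subseteq I_0\subseteq I$.

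*The criterion in part 4.* If $P$ is free, $N$ is of Gelfand–Dorfman type. Conversely, suppose $N=B(\partial,\xi)$. We may even allow $B$ to be nonunital, with $\xi$ in its unital hull. Write $m_b$ for multiplication by $b$ on $B$. With $c_y=\partial y+\xi y\in B$, we have
$$R_y=m_{c_y},\qquad [L_x,R_y]=m_{x\,\partial(c_y)} .$$
So $I_0$ is an ideal of the algebra $m_B$ of all these multiplication operators. By regularity, $I_0=A$ contains the identity operator. Hence $B$ is unital and $A=m_B$. Thus $P=B$ is free.

*Characteristic $p>0$.* For $a\in A$, the ideal $a^pA$ is stable. So every element of $A$ is nilpotent or invertible. Hence $A$ is local and $P$ is free. A field $K$ is the algebra $K(0,1)$. So all simple Novikov algebras are of Gelfand–Dorfman type.

*Characteristic zero.* Let $C$ be a smooth irreducible affine curve over $k$. Take $A=\mathcal O(C)$, $P=\operatorname{Der}_kA$ and $D=\mathrm{id}$. By (3), (4) and $\operatorname{End}_AP=A$, the formula $\nabla_xy=\rho(y)x$ is a bijection between the maps $\rho$ satisfying (1) and the connections on $P$. Denote the resulting Novikov algebra by $\operatorname{Vect}(C,\nabla)$.

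The algebra $A$ is $D$-simple. Indeed, a nonzero proper ideal vanishes at some point to a finite positive order, and a vector field that is nonzero at that point lowers this order. By parts 1 and 2 and Proposition 2.2, $\operatorname{Vect}(C,\nabla)$ is simple and finitely generated.

Now let $X$ be the smooth projective model of $v^2=u^6+1$, which has genus two. Put $q=(0,1)$, $\bar q=(0,-1)$ and $C=X\setminus\{q\}$. If $P$ were free, some rational $1$-form on $X$ would have divisor supported at $q$. Then $2q$ would be a canonical divisor. But $u\,du/v$ has divisor $q+\bar q$. So $q$ and $\bar q$ would be linearly equivalent, which is impossible in positive genus.

Thus $\operatorname{Vect}(C,\nabla)$ is not of Gelfand–Dorfman type, for any connection $\nabla$. ∎

## 5. Bimodules

**Proof of Theorem B.** Let $M$ be a $U$-module, with the actions (2). We check the Novikov identities when one argument is $m\in M$.

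The product $(m\circ x)\circ y=\rho(x)\rho(y)m$ is symmetric in $x,y$. Also
$$(x\circ m)\circ y=\rho(y)\nabla_xm=(x\circ y)\circ m .$$
By (5),
$$(x,m,y)=-D_x(\rho(y))m=(m,x,y).$$
Finally, $(x,y,m)=\nabla_{x\circ y}m-\nabla_x\nabla_ym$ is $A$-bilinear in $x,y$, by (4) and the relations of $U$. Hence it is symmetric in $x,y$. So $M$ is a bimodule.

Write $1=\sum D_{x_i}(a_i)$. Then
$$m=\sum\bigl(\nabla_{x_i}(a_im)-\nabla_{a_ix_i}m\bigr),$$
so $N\circ M=M$. Since $\rho(P)$ generates $A$, the bimodule maps between $U$-modules are exactly the $U$-linear maps.

Conversely, let $M$ be any bimodule, and let $E=N\oplus M$ be the associated Novikov algebra. Let $B\subseteq\operatorname{End}_kE$ be the commutative unital algebra generated by the $R_x$ with $x\in N$. By (10), each $D_x=[L_x,\,\cdot\,]$ with $x\in N$ is a derivation of $B$. Restriction to $N$ is a surjection $\pi:B\to A$ commuting with these derivations. Equation (9) in $E$ gives
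$$b(x\circ m)=(\pi(b)x)\circ m\qquad(b\in B).\tag{13}$$

Choose $b_i\in B$ with $\pi(b_i)=a_i$, and put $\varepsilon=\sum D_{x_i}(b_i)$. Then $\pi(\varepsilon)=1$. So $\varepsilon$ is the identity on $N$ and, by (13), on $M_1=N\circ M$. For every $m\in M$,
$$\varepsilon m=\sum\bigl(x_i\circ(b_im)-(a_ix_i)\circ m\bigr)\in M_1 .$$
Thus $\varepsilon$ is an idempotent of $B$, and it projects $M$ onto $M_1$.

Derivations of a commutative ring kill idempotents. So $\varepsilon$ commutes with $L_x$, as well as with $R_x$, for all $x\in N$. Therefore $M=M_1\oplus M_0$ as bimodules, where $M_0=\ker(\varepsilon|_M)$.

We have $N\circ M_0\subseteq M_0\cap M_1=0$. Hence $(m,x,y)=(x,m,y)=0$ for $m\in M_0$. This says that $x\mapsto R_x|_{M_0}$ is a homomorphism from $N$ to a commutative algebra. It is zero by Proposition 2.2(3). So $M_0$ is trivial.

By (13), $\ker\pi$ kills $M_1$. So $M_1$ is an $A$-module on which $\rho(x)$ acts as $R_x$. The operators $\nabla_x=L_x|_{M_1}$ satisfy the relations of $U$, by (9) and the definition of $D_x$. This recovers the actions (2). ∎

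**The case of a field.** The assertion about irreducible bimodules also holds when $N$ is a field $K$, with datum $(K,K,0,\mathrm{id})$ and $U=K[\nabla_1]$. The check that $U$-modules are bimodules did not use regularity, and the two notions of submodule agree because $\rho$ is surjective.

Conversely, let $M$ be a nontrivial irreducible bimodule. The sub-bimodule $N\circ M$ is $M$ or $0$. In the first case, (13) makes $M$ a $U$-module as above. In the second, $x\mapsto R_x|_M$ is a nonzero homomorphism, which is unital by irreducibility. Then $M$ is a $U$-module with $\nabla=0$. So the description of irreducible bimodules covers all simple Novikov algebras.

**Xu's question.** Let $N=A(\partial,\xi)$, with regular datum, and put $z=\nabla_1-\xi$. Then $U$ is the Ore extension $A[z;\partial]$, defined by $za-az=\partial a$. The actions are
$$x\circ m=x(z+\xi)m,\qquad m\circ x=(\partial x+\xi x)m.$$
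In particular, $U$ does not depend on $\xi$.

In characteristic zero, Xu [X3, §4] takes $A=k[\Delta][t]$, or $A=k[\Delta]$ with $\Delta\neq0$. For $\lambda\in k$, his bimodule $M(\lambda)$ is the free module $Au_\lambda$ with $z(au_\lambda)=(\partial a+\lambda a)u_\lambda$. He asks to what extent these exhaust the irreducible bimodules for general $\xi$.

**Corollary 5.1.** *For these algebras and every $\xi\in A$, the nontrivial irreducible bimodules are the simple $A[z;\partial]$-modules. Such a bimodule is isomorphic to $M(\lambda)$ if and only if $\lambda$ is an eigenvalue of $m\mapsto1\circ m-m\circ1$. There are always nontrivial irreducible bimodules not of the form $M(\lambda)$.*

*Proof.* A nonzero $\partial$-stable ideal of $A$ contains an eigenvector of $\partial$, and every eigenvector is a unit. So $A$ is $\partial$-simple, and Theorem B applies.

The stated operator is $z$, and $M(\lambda)\cong U/U(z-\lambda)$. This module is simple because $A$ is $\partial$-simple. Any simple module with a $z$-eigenvector of eigenvalue $\lambda$ is a quotient of it, and so is isomorphic to it.

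Let $\mathfrak m$ be a maximal ideal of $A$; it is nonzero. Since $U$ is free as a right $A$-module, the cyclic module $U/U\mathfrak m$ is nonzero. Any simple quotient of it contains a nonzero vector killed by $\mathfrak m$. But each $M(\lambda)$ is torsion-free over $A$. ∎

For $A=k[t]$, the algebra $U$ is the first Weyl algebra. Its simple modules were classified by Block [B].

## 6. Explicit classifications in characteristic zero

In this section $k$ is algebraically closed of characteristic zero. Unless stated otherwise, $N=N(A,P,D,\rho)$ is a noncommutative simple Novikov algebra with its regular datum. The next lemma is the standard Taylor expansion argument.

**Lemma 6.1.** *Let $\mathfrak m$ be a maximal ideal of $A$, and put $F=A/\mathfrak m$. There is an embedding of $k$-algebras $\tau:A\to F[[s]]$ such that*

- *the constant term of $\tau(a)$ is $a\bmod\mathfrak m$;*
- *each $D_y$ is the restriction of a derivation $g_y\,d/ds$ with $g_y\in F[[s]]$;*
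- *some $\tau(a)$ has a nonzero coefficient of $s$.*

*In particular, $A$ is a domain. For $0\ne e\in P$ we have $D_e\neq 0$, and the field $K$ of constants of $D_e$ in $\operatorname{Frac}A$ is contained in $A$ and is killed by every $D_y$.*

*Proof.* Choose $x\in P$ generating $P_{\mathfrak m}$, and define
$$\tau(a)=\sum_{n\ge0}\bigl(D_x^n(a)\bmod\mathfrak m\bigr)\frac{s^n}{n!}.$$
This is a homomorphism with $\tau(D_xa)=\tau(a)'$. For $y\in P$, there are $u\in A\setminus\mathfrak m$ and $v\in A$ with $uy=vx$. Then $\tau(D_ya)=g_y\tau(a)'$, where $g_y=\tau(v)/\tau(u)$. So $\ker\tau$ is a proper stable ideal, and is zero.

If no $\tau(a)$ had a nonzero coefficient of $s$, every $D_y(a)$ would lie in $\mathfrak m$. This contradicts regularity.

Since $P$ is torsion-free of rank one, every $D_y$ is a $\operatorname{Frac}A$-multiple of $D_e$. So $D_e\ne0$, and every $D_y$ kills $K$. For $c\in K$, the ideal $\{a\in A:ac\in A\}$ is nonzero and stable. Hence $c\in A$. ∎

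### Proof of Theorem C

We use two published results.

- **Differential Chevalley theorem** [K]. Let $S$ be a differential domain of characteristic zero, differentially finitely generated over a differential subalgebra $S_0$. Let $\mathcal F$ be a differentially closed field of characteristic zero. There is $0\neq h\in S_0$ such that every differential homomorphism $S_0\to\mathcal F$ not killing $h$ extends to $S$.
- **Seidenberg's theorem** [S]. A derivation of a noetherian domain containing $\mathbb Q$ preserves its integral closure.

A field finitely generated as a $k$-algebra equals $k$. So assume that $N$ is noncommutative.

Put $Q=\operatorname{Frac}A$. Fix $0\ne e\in P$, and put $\partial=D_e$ and $\xi=\rho(e)$. Regard $P$ as a submodule of $Qe$. Clearing denominators in (1) gives
$$D_{fe}=f\partial,\qquad\rho(fe)=\partial f+\xi f\qquad(fe\in P).$$
Let $f_1e,\dots,f_re$ generate $N$. Let $S\subseteq Q$ be the algebra generated by $f_1,\dots,f_r,\xi$ and all their derivatives. Then $P\subseteq Se$. Since $\rho(P)$ generates $A$, also $A\subseteq S$.

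*Step 1: every element of $Q$ is differentially algebraic over $k$.* The differentially algebraic elements form a field, so it is enough to consider $y\in A$.

Suppose that $y,\partial y,\partial^2y,\dots$ are algebraically independent. Let $S_0\subseteq A$ be the algebra they generate. Take a differentially closed field $\mathcal F$ containing $(k(t),d/dt)$, and let $h$ be as in the Chevalley theorem.

Finitely many derivatives of a polynomial at $0$ can be prescribed freely. So there is $p\in k[t]$ such that the differential homomorphism $y\mapsto p$ does not kill $h$. Extend it to $\psi:S\to\mathcal F$.

The ideal $A\cap\ker\psi$ is proper. It contains $\partial^ny\neq0$ for large $n$. It is stable under every $D_{fe}=f\partial$, because $f\in S$. This contradicts $D$-simplicity.

*Step 2: $S$ lies in a finitely generated $\partial$-stable subalgebra $B\subseteq Q$.* For $f\in Q$, choose a nonzero polynomial relation $H(f,\partial f,\dots,\partial^mf)=0$ with $m$ minimal, and then with minimal degree in the last variable. The partial derivative of $H$ in that variable has a nonzero value $\sigma$. Differentiating the relation shows that $k[f,\dots,\partial^mf,\sigma^{-1}]$ is $\partial$-stable.

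Let $B$ be generated by these algebras for $f=f_1,\dots,f_r,\xi$. Then $Q=\operatorname{Frac}B$, so $d=\operatorname{trdeg}_kQ$ is finite. Since $\partial\ne0$, we have $d\geq1$.

*Step 3: growth.* Choose a finite-dimensional generating subspace $V$ of $B$ containing $1$, $\xi$ and the $f_i$. Choose $c\geq1$ with $\partial V\subseteq V^c$. Then $V^i\cdot(\partial+\xi)(V^j)\subseteq V^{i+j+c}$. By induction, $N_n\subseteq V^{(c+1)n}e$. Hence $\dim N_n=O(n^d)$.

For the lower bound, choose algebraically independent $a_1,\dots,a_d\in A$. Each is a polynomial in right multiplications. So there is $c'$ with $a_iN_n\subseteq N_{n+c'}$ for all $i$ and $n$. The vectors $a_1^{j_1}\cdots a_d^{j_d}e$ are linearly independent. Thus $\dim N_n=\Theta(n^d)$.

Every $d\geq1$ occurs: take $k[\Delta](\partial,0)$ with $\Delta\cong\mathbb Z^d$. This algebra is finitely generated by Proposition 2.2(3).

*Step 4: the case $d=1$.* Here $Q$ is the function field of a smooth projective curve $X$. Let $\Sigma\subset X$ be the set of poles of elements of $A$. It is finite because $A\subseteq B$, and nonempty because $A\neq k$. Put $C=X\setminus\Sigma$.

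The integral closure $\bar A$ is the intersection of the valuation rings of $Q$ containing $A$. So $\bar A=\mathcal O(C)$. This algebra is finitely generated over $k$ and integral over $A$, hence finite over $A$. By the Artin–Tate lemma, $A$ is finitely generated.

The conductor $\{a\in A:a\bar A\subseteq A\}$ is nonzero. By Seidenberg's theorem it is stable. Hence $A=\bar A=\mathcal O(C)$.

Now $D:P\to\operatorname{Der}_kA$ is a map of invertible modules. Its image is $\mathfrak a\operatorname{Der}_kA$ for an ideal $\mathfrak a$, which contains every $D_x(a)$. By regularity, $\mathfrak a=A$. So $D$ is an isomorphism, and $N\cong\operatorname{Vect}(C,\nabla)$.

Conversely, each $\operatorname{Vect}(C,\nabla)$ is simple and finitely generated by Section 4, and has $d=1$ by Step 3. Uniqueness follows from Theorem A(3). ∎

### Proof of Theorem D

In each listed algebra, $\partial$ is nonzero and locally finite, and its eigenvectors are units. So $A$ is $\partial$-simple, $A(\partial,b)$ is simple, and $L_1=\partial+b$ is locally finite.

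Conversely, suppose that $e\ne0$ and $L_e$ is locally finite. Put $\delta=D_e$ and $b=\rho(e)$, and let $K$ be as in Lemma 6.1.

Choose an eigenvector $x$ of $L_e$, with eigenvalue $\lambda$. Then $L_e(ax)=(\delta a+\lambda a)x$. Since $P$ is torsion-free, $\delta$ is locally finite. Its generalized eigenspaces give an algebra grading $A=\bigoplus_{\alpha\in k}A_\alpha$.

*Step 1: $b\in k$.* We have $L_e(ae)=(\delta a+ba)e$. So $\delta+b$ is locally finite on $A$ and has an eigenvector $u$. Thus $\delta u=cu$, where $c=\mu-b$ for some $\mu\in k$.

Totally order the torsion-free group $(k,+)$. Since $A$ is a domain, comparing the highest and lowest homogeneous components in $\delta u=cu$ gives $c\in A_0$. We may therefore replace $u$ by a nonzero homogeneous component, say of degree $\alpha$.

Let $\nu$ be the locally nilpotent derivation equal to $\delta-\beta$ on each $A_\beta$. Then $\nu u=(c-\alpha)u$. The degree $\max\{n:\nu^na\neq0\}$ is additive on nonzero products and is lowered by $\nu$. Hence $c=\alpha$, and $b\in k$.

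*Step 2: suppose every eigenvector of $\delta$ is a unit.* Then $\Delta=\{\alpha:A_\alpha\ne0\}$ is a group. Choose eigenvectors $u_\alpha\in A_\alpha$. We have $A_\alpha=A_0u_\alpha$ and $u_\alpha u_\beta=f(\alpha,\beta)u_{\alpha+\beta}$, for a symmetric cocycle $f$ with values in $K^\times$.

If $A_0\ne K$, there is $a\in A_0$ with $0\neq\delta a\in K$. Then $t=a/\delta a$ satisfies $\delta t=1$, so $t$ is transcendental over $K$. Every element of $K[t]$ has an antiderivative in $K[t]$. Induction on the order of nilpotence therefore gives $A_0=K[t]$.

So $A$ is $K[\Delta]_f$ or $K[\Delta]_f[t]$, with $\delta=\partial$. In the first case $\Delta\ne0$, because $\delta\neq0$. In either case some $\delta(a)$ is a unit. By (3), $\delta(a)y=D_y(a)e$ for all $y\in P$. Hence $P=Ae$ and $N\cong A(\partial,b)$.

*Step 3: suppose some eigenvector $u$ of $\delta$ is not a unit.* Its eigenvalue $\alpha$ is nonzero, since $K$ is a field. Apply Lemma 6.1 to a maximal ideal containing $u$. Identify $A$ with its image in $F[[s]]$, and write $\delta=g\,d/ds$.

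The series $u$ has order $m\geq1$. The equation $gu'=\alpha u$ gives
$$g=\gamma s+O(s^2),\qquad \gamma=\alpha/m\in k^\times .$$

Let $0\ne a\in A_\beta$ have order $n$. The operator $\delta-\beta$ preserves $s^nF[[s]]$ and multiplies the coefficient of $s^n$ by $\gamma n-\beta$. A power of this operator kills $a$, so $\beta=\gamma n$. Thus all nonzero elements of $A_\beta$ have order $n$. But $(\delta-\beta)a$ lies in $A_\beta$ and has order greater than $n$, so it is zero.

Therefore $\delta$ is diagonalizable, $A_0=K$, and $A=\bigoplus_{n\geq0}A_{\gamma n}$. The ratio of two nonzero elements of $A_{\gamma n}$ is a constant, so $\dim_KA_{\gamma n}\le1$.

Elements of $K$ are constant series, and some element of $A$ has a nonzero coefficient of $s$. Hence $A_\gamma\ne0$. For $0\neq t\in A_\gamma$ we obtain $A=K[t]$.

It follows that $P$ is free. A generator $x$ has $D_x=h\,d/dt$, and regularity forces $h\in K^\times$. Rescale $x$ so that $h=1$. Since $D_e(t)=\gamma t$, we have $e=\gamma tx$. By (1),
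$$b=\rho(e)=\gamma t\rho(x)+\gamma .$$
Since $b\in k$, this forces $\rho(x)=0$. So $N\cong K[t](d/dt,0)$, which is on the list. ∎

## 7. Superalgebras

A Novikov superalgebra is a superalgebra $N=N_{\bar0}\oplus N_{\bar1}$ whose homogeneous elements satisfy
$$(x\circ y)\circ z=(-1)^{|y||z|}(x\circ z)\circ y,\qquad (x,y,z)=(-1)^{|x||y|}(y,x,z).$$
Simplicity refers to graded ideals.

**Proof of Theorem E.** Put $R_yx=(-1)^{|x||y|}x\circ y$. These operators generate a unital supercommutative algebra $A$, and $L_{ax}=aL_x$. Using supercommutators, (10) becomes
$$[L_x,R_y]z=-(-1)^{|y||z|}(x,z,y)=(R_{x\circ y}-R_xR_y)z .$$
As in Step 1 of Theorem 3.2, $D_x=[L_x,\,\cdot\,]$ is a superderivation of $A$, we have $D_{ax}=aD_x$, and
$$D_x(a)z=(-1)^{|x||z|+|a|(|x|+|z|)}D_z(a)x.\tag{14}$$
Let $I$ be the span of all $D_x(a)$. Then $IN$ is a graded ideal containing all associators. So $IN=0$ or $IN=N$.

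*Case $IN=0$.* Then $N$ is associative. The proper graded ideal $\{w:N\circ w=0\}$ is zero and contains all supercommutators. So $N$ is supercommutative. An odd element has square zero, so it generates a graded ideal of square zero. It must therefore vanish.

*Case $IN=N$.* Apply the proof of Lemma 3.1 to homogeneous elements. Equation (7) acquires a sign, which does not affect the count. We obtain a finitely generated graded ideal $J\subseteq I$ with $JN=N$. As before, $I=J=I^2$.

Let $\mathfrak n=AA_{\bar1}$. Every finitely generated ideal contained in $\mathfrak n$ is nilpotent. Apply Nakayama's lemma to the module $I/\mathfrak nI$ over the commutative ring $A/\mathfrak n$. This gives an even $c\in I$ with $(1-c)I\subseteq\mathfrak nI$.

Since $I$ is finitely generated, we can replace $\mathfrak n$ in this inclusion by a finitely generated subideal. Hence $(1-c)^nI=0$ for some $n$. Then $(1-c)^nN=0$, so $(1-c)^n=0$ and $1\in I$.

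Write $1=\sum D_{x_i}(a_i)$, with $x_i$ and $a_i$ homogeneous of equal parity. If $x$ is odd, (14) gives $D_x(a)x=0$, because $\operatorname{char}k\ne2$. Hence
$$D_x(a)^2=D_{D_x(a)x}(a)=0.$$
So the terms with $x_i$ odd are nilpotent, and $u=\sum_{x_i\text{ even}}D_{x_i}(a_i)$ is a unit. For odd $y$, (14) gives
$$uy=\sum_{x_i\text{ even}}D_y(a_i)x_i\in\mathfrak nN .$$
Thus $N_{\bar1}\subseteq\mathfrak nN$.

By the $A$-linearity of $D$, it follows that $D_y(A)\subseteq\mathfrak n$ for odd $y$. Even derivations also preserve $\mathfrak n$. Therefore $\mathfrak nN$ is a graded ideal of $N$. If it were all of $N$, then $A=I=\mathfrak nI\subseteq\mathfrak n$, which is impossible. So $\mathfrak nN=0$, and $N_{\bar1}=0$. ∎
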